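\documentclass[12pt]{article}
\usepackage{cite}
\usepackage{latexsym,amssymb,amsthm,amsmath}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem{definition}{Definition}

\newcommand{\eps}{\varepsilon}
\newcommand{\T}{\mathcal{T}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\UA}{\mathrm{UA}}
\newcommand{\htop}{h_{\mathrm{top}}}

\title{On compact adic models of Borel automorphisms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $T$ be an aperiodic Borel automorphism, and let $D\subset(0,\infty]$
be a nonempty set whose supremum is at least the entropy of~$T$. We
embed~$T$, with no exceptional set, into the path space of a subgraph of
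the uniadic graph, so that the adic shift extends to a homeomorphism and
every ergodic measure not coming from~$T$ has entropy in~$D$. Neither
restriction on~$D$ can be dropped. As a consequence, the aperiodic
ergodic automorphisms with entropy in a set~$H$ are exactly the ergodic
measures of some minimal Cantor system if and only if $H$ is analytic and
contains a nonzero element. Bibliography: $21$ titles.
\end{abstract}

\section{Introduction}

Vershik's theorem~\cite{V81} represents an ergodic automorphism as an adic
shift. Vershik and Zatitskii showed that a single graph, the uniadic
graph~$\UA$ (see Sec.~\ref{secUA}), suffices for all such
representations~\cite{VZ18}. They then obtained a Borel
version~\cite[Theorem~1]{VZ19}: after removal of a set that is null for
all invariant measures, an aperiodic Borel automorphism embeds into the
adic shift on the path space~$\T(\UA)$. The image is merely an invariant
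subset, and the compact space around it carries all other aperiodic
ergodic automorphisms as well. In this paper we ask how tightly a compact
adic space can be fitted around a given Borel automorphism.

The closest earlier results are of three kinds. First, the exceptional
set can be removed if one does not care about additional measures.
Elek~\cite{Elek} embedded all free Borel actions of a countable group into
one free action on the Cantor set, and Hochman~\cite{H13,H19} embedded
into the full $k$-shift every aperiodic Borel automorphism whose measures
have entropy less than~$\log k$. Second, some families of ergodic measures
have compact models with no additional measures. This holds for one
measure (the Jewett--Krieger theorem, see~\cite{DGS}), for countably many
(Kornfeld and Ormes~\cite{KO}), and for certain $\sigma$-compact families
(Downarowicz, Jin, Lusky, and Qiao~\cite{DJLQ}). Third, Downarowicz and
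Serafin~\cite{DS} constructed, for each nondegenerate interval, a minimal
system whose ergodic measures are, up to isomorphism, exactly the
aperiodic ergodic automorphisms with entropy in that interval. For the
interval~$\{0\}$ there is no such compact system (Serafin~\cite{Ser}).

Thus additional measures are in general unavoidable. We show that, for an
arbitrary aperiodic Borel automorphism, their entropies can be prescribed,
and can even be made equal to a single number.

We now fix the setting. A \emph{Borel system} is a standard Borel
space~$X$ with a Borel automorphism~$T$. It is \emph{aperiodic} if $T$ has
no periodic points. All measures are probability measures. We write $E(X)$
for the set of ergodic invariant measures, $h(\mu)$ for the entropy
of~$\mu$, and $h(T)=\sup_{\mu\in E(X)}h(\mu)$, with $h(T)=0$ if $E(X)$ is
empty. A \emph{morphism} is an everywhere defined equivariant Borel map,
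and an \emph{embedding} is an injective morphism.

A graded graph~$\Gamma$ with finite levels and an adic order will be
called \emph{regular} if its adic shift extends to an aperiodic
homeomorphism of the compact path space~$\T(\Gamma)$, each orbit of which
contains at most one minimal path. The invariant measures of this
homeomorphism are exactly the central measures. A path is \emph{essential}
if all positive and negative powers of the adic shift itself are defined
at it.

\begin{theorem}[compact adic models]\label{main}
Let $(X,T)$ be an aperiodic Borel system, and let $D\subset(0,\infty]$ be
a nonempty set with $\sup D\ge h(T)$. Then there exist a regular induced
subgraph~$\Gamma$ of~$\UA$ and an embedding~$\varphi$ of the whole of~$X$
into the set of essential paths of~$\Gamma$ such that every ergodic
central measure on~$\T(\Gamma)$ either equals $\varphi_*\mu$ for some
$\mu\in E(X)$ or has entropy in~$D$.
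\end{theorem}

For $D=\{\infty\}$, the model has exactly the same ergodic measures of
finite entropy as~$T$. If $h(T)>0$, we may take $D=\{h(T)\}$ or
$D=(0,h(T))$. In both cases the topological entropy of the model
equals~$h(T)$. In the first case no ergodic measure of smaller entropy is
added, and in the second no ergodic measure of maximal entropy is added.
Proposition~\ref{sharp} shows that both restrictions on~$D$ are needed,
and that the model cannot be required to be minimal.

Theorem~\ref{main} contains the theorem of~\cite{VZ19}, with empty
exceptional set. Indeed, coding by a countable base maps an aperiodic
Borel automorphism of any separable metric space injectively into the
aperiodic part~$F$ of the shift on $(\{0,1\}^\N)^\Z$, and
Theorem~\ref{main} applies to~$F$ with $D=\{\infty\}$. More generally,
$\UA$ contains a universal subgraph for every admissible Borel set of
entropies.

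\begin{corollary}\label{cor1}
Let $H\subset[0,\infty]$ be a Borel set containing a nonzero element.
There is a regular induced subgraph~$\Gamma_H$ of~$\UA$ such that an
aperiodic Borel system embeds into~$\T(\Gamma_H)$ if and only if all its
ergodic measures have entropy in~$H$.
\end{corollary}

We also determine all sets of entropies for which the conclusion of the
Downarowicz--Serafin theorem holds. To our knowledge, this is new even
when $H$ consists of one finite positive number.

\begin{corollary}\label{cor2}
For $H\subset[0,\infty]$, the following are equivalent.
\begin{enumerate}
\item[\rm(1)] There is a homeomorphism of a nonempty compact metric space
whose ergodic measures are, up to isomorphism, exactly the aperiodic
ergodic automorphisms with entropy in~$H$.
\item[\rm(2)] There is a minimal homeomorphism of the Cantor set with this
property.
\item[\rm(3)] The set $H$ is analytic and contains a nonzero element.
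\end{enumerate}
\end{corollary}

The proof of Theorem~\ref{main} has two main parts. In the first, we
extend a subshift to a compact system all of whose invariant measures have
the same prescribed entropy (Theorem~\ref{const}). We do so by forbidding
words that are too predictable. The use of the Lov\'asz local lemma to
avoid such words is due to Rumyantsev and Ushakov~\cite{RU};
see~\cite{Ber} for measurable versions. We need a relative version valid
at every point of a system without invariant measures, and obtain it from
a sparse exhaustion of such a system (Lemma~\ref{exh}).

In the second part, we run the Jewett--Krieger construction, in the
symbolic form going back to~\cite{DGS}, for all ergodic measures at once
(compare~\cite{H13}). The choices are arranged in a tree whose infinite
branches correspond exactly to these measures (Theorem~\ref{model}).
Additional measures can then arise only at the nodes. We force them into
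the systems of constant entropy by attaching long words of those systems
to the blocks of the codes. A similar attachment of long words is used
in~\cite{DJLQ}.

\section{Borel systems without invariant measures}

\subsection{Notation and known results}

From now on, a \emph{compact system} is a homeomorphism~$S$ of a compact
metrizable zero-dimensional space~$Z$, and $\M(Z)$ is its simplex of
invariant measures. Subshifts have finite alphabets.

Let $(X,T)$ be an aperiodic Borel system. The set $E(X)$ is a standard
Borel space. If it is nonempty, there is an invariant Borel map
$x\mapsto\mu_x\in E(X)$ with $\mu\{x:\mu_x=\mu\}=1$ for every
$\mu\in E(X)$, see~\cite{Var}. We call $X$ \emph{compressible} if it has
no invariant measure. An \emph{interval} is a set of the form
$\{x,Tx,\dots,T^{n-1}x\}$.

Let $\Omega_N\subset\{0,1\}^\Z$ consist of the bi-infinite concatenations
of the words $10^{N-1}$ and~$10^N$. It is a mixing subshift of finite type
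with $0<\htop(\Omega_N)\le(\log2)/N$. An \emph{$N$-marker} is a Borel set
whose indicator, read along any orbit, belongs to~$\Omega_N$. It cuts the
orbits into intervals of lengths $N$ and~$N+1$ beginning at its points,
which we call \emph{blocks}.

\begin{proposition}\label{known}
Let $X$ be an aperiodic Borel system and $N\ge1$.
\begin{enumerate}
\item[\rm(1)] There is an $N$-marker $M_N\subset X$. If $X$ is a compact
system, it can be chosen clopen.
\item[\rm(2)] If $X$ is compressible, there is a Borel injection
$\theta\colon X\to M_N$ sending each point into its own orbit.
\item[\rm(3)] If $X$ is compressible, it embeds into~$\Omega_N$.
\end{enumerate}
\end{proposition}

Part~(1) is the marker lemma, see~\cite[Sec.~3.3]{H19}. The clopen version
follows from Krieger's marker lemma (see~\cite[Sec.~2]{DJLQ}) by
subdividing gaps of length at least~$N^2$. For~(2), note that the
automorphism induced on~$M_N$ has no invariant measure. By Nadkarni's
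theorem~\cite{Nad}, $M_N$ is a compressible set in the sense
of~\cite[Sec.~2]{DJK}, where such a set is shown to be equidecomposable
with its saturation. Part~(3) is Hochman's theorem that a compressible
system embeds into every nontrivial mixing subshift of finite
type~\cite[Theorem~1.1 and the sentence following it]{H19}.

\subsection{A sparse exhaustion}

\begin{lemma}\label{exh}
For every $\delta>0$ there is a constant~$C$ with the following property.
For every compressible system~$X$ there exist a Borel function
$r\colon X\to\{1,2,\dots\}$ and positive integers $L_1<L_2<\cdots$ such
that, for every interval~$I$,
\begin{enumerate}
\item[\rm(1)] if $|I|\ge L_n$, then $r\le n$ at no more than $\delta|I|$
points of~$I$;
\item[\rm(2)] if $|I|\ge2$, then $r$ takes at most $C\log^2|I|$ values
on~$I$.
\end{enumerate}
\end{lemma}

\begin{proof}
Take $N>4/\delta$ and an injection $\theta(x)=T^{t(x)}x$ into~$M_N$ as in
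Proposition~\ref{known}. Put $r_0=|t|+1$. Since $\theta$ is injective,
\begin{equation}\label{r0}
|\{x\in I:r_0(x)\le n\}|\le(|I|+2n)/N+1 .
\end{equation}
We will round $r_0$ down to obtain~(2).

Take a $2$-marker, then a $2$-marker for the automorphism induced on it,
and so on. This gives nested Borel partitions into intervals, the
\emph{blocks of rank} $k=1,2,\dots$, whose lengths lie between $2^k$
and~$3^k$. Put $\delta_k=\delta/(4k^2)$, so that $\sum\delta_k<\delta/2$.

Given $r_{k-1}$, define $r_k$ on each block~$J$ of rank~$k$ as follows.
List the values of~$r_{k-1}$ on~$J$ that exceed~$k$ in nondecreasing
order, with multiplicities. Select the entries in places
$1,m+1,2m+1,\dots$, where $m=\lceil\delta_k|J|\rceil$. Replace each value
exceeding~$k$ by the largest selected value not exceeding it, and keep the
other values. On~$J$, the result~$r_k$ is a function of~$r_{k-1}$ and
takes at most $k+1/\delta_k+1$ values.

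For a given~$n$, consider the points of~$J$ at which $r_k\le n<r_{k-1}$.
There are none if $k\ge n$. In any case there are fewer than
$\delta_k|J|$, because their entries belong to the run of unselected
entries that exceed~$n$ and precede every selected entry exceeding~$n$.

The positive integers $r_k(x)$ do not increase with~$k$. Let $r(x)$ be
their eventual value. By the previous paragraph, each block~$J$ of
rank~$n$ contains at most $\delta|J|/2$ points with $r\le n<r_0$. Together
with~\eqref{r0}, this gives
$$
|\{x\in I:r(x)\le n\}|\le\frac{|I|+2n}{N}+1+\frac\delta2\,(|I|+2\cdot3^n),
$$
which proves~(1) for sufficiently large~$L_n$. On a block of rank~$k$, the
function~$r$ is a function of~$r_k$. For $k=\lceil\log_2|I|\rceil$, the
interval~$I$ meets at most two such blocks. Hence $r$ takes at most
$2(k+4k^2/\delta+1)$ values on~$I$, which proves~(2).
\end{proof}

\section{Extensions of constant entropy}

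\begin{definition}
A continuous equivariant map $\pi\colon Z'\to Z$ of compact systems has
the \emph{lifting property} if every morphism from a compressible system
to~$Z$ has the form $\pi\circ f'$ for some morphism~$f'$ to~$Z'$.
\end{definition}

Such a map is onto, since the translation of~$\Z$ is a compressible
system.

\subsection{Adding a given amount of entropy}

We use the Lov\'asz local lemma in the following form,
see~\cite[Lemma~5.1.1]{AS}. Consider finitely many events~$B_I$, each
determined by a given subset of a family of independent variables, and
numbers $x_I\in(0,1)$. Suppose that
$\mathbb P(B_I)\le x_I\prod_J(1-x_J)$ for each~$I$, where the product is
over the other events sharing a variable with~$B_I$. Then with positive
probability none of the events occurs.

\begin{lemma}\label{noise}
Let $Z$ be a subshift, $b\colon Z\to\{1,\dots,K\}$ a continuous function,
and $\eps>0$. There is a subshift $Z'\subset Z\times\{1,\dots,K\}^\Z$ such
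that the projection $Z'\to Z$ has the lifting property and, for every
$\nu'\in\M(Z')$ with projection~$\nu$,
$$
\int\log b\,d\nu-\eps\le h(\nu')-h(\nu)\le\int\log b\,d\nu .
$$
\end{lemma}

\begin{proof}
A \emph{predictor} of length~$k$ is a locally constant map
$z\mapsto q(\,\cdot\mid z)$ from~$Z$ to the strictly positive rational
probability vectors on $\{1,\dots,K\}^k$. Enumerate all predictors as
$q_1,q_2,\dots$, and let $k_j$ be the length of~$q_j$. Let $F_n(z)$ be the
set of words $w=w_0\dots w_{n-1}$ such that
\begin{equation}\label{pred}
\prod_{t=0}^{n/k_j-1}q_j\big(w_{[tk_j,(t+1)k_j)}\mid S^{tk_j}z\big)
>e^{\eps n}\prod_{i=0}^{n-1}\frac1{b(S^iz)}
\end{equation}
for some $j\le n$ with $k_j$ dividing~$n$. The left-hand side sums to~$1$
over all words. Hence, if the letters $w_i$ are independent and uniform in
$\{1,\dots,b(S^iz)\}$, then
\begin{equation}\label{small}
\mathbb P(F_n(z))\le ne^{-\eps n}.
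\end{equation}

Choose $\delta>0$ with $K^\delta\le e^{\eps/4}$, and take~$C$ from
Lemma~\ref{exh}. Choose $n_0\ge2$ so that
\begin{equation}\label{n0}
\sum_{m\ge n_0}m^{-2}\le\frac\eps8,\qquad
m^{1+6C\log^2m}\,e^{-\eps m/2}<1\quad\text{for all }m\ge n_0 .
\end{equation}
Let $Z'$ consist of the pairs $(z,w)$ such that $w_i\le b(S^iz)$ and
$w_{[i,i+n)}\notin F_n(S^iz)$ for all $i\in\Z$ and $n\ge n_0$. This set is
closed and invariant.

\smallskip
\emph{Entropy.} By Pinsker's formula,
$$
h(\nu')-h(\nu)=\lim_{k\to\infty}\frac1kH_{\nu'}(w_{[0,k)}\mid z).
$$
The upper bound follows from $w_i\le b(S^iz)$. Let $q=q_j$ have
length~$k$, and let $n\ge\max(j,n_0)$ be a multiple of~$k$.
Inequality~\eqref{pred} fails everywhere on~$Z'$. Taking logarithms and
integrating, we get
$$
-\frac1k\int\log q(w_{[0,k)}\mid z)\,d\nu'\ge\int\log b\,d\nu-\eps .
$$
The infimum of the left-hand side over the predictors of length~$k$
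depending only on $z_{[-l,l]}$ is
$\frac1kH_{\nu'}(w_{[0,k)}\mid z_{[-l,l]})$. Letting $l\to\infty$ and then
$k\to\infty$ gives the lower bound.

\smallskip
\emph{Lifting.} Let $X$ be compressible and $f\colon X\to Z$ a morphism.
For an interval $I=\{x,\dots,T^{m-1}x\}$, put $F_I=F_m(f(x))$. We need a
Borel function~$w$ on~$X$ with $w(x)\in\{1,\dots,b(f(x))\}$ and
$w|_I\notin F_I$ whenever $|I|\ge n_0$.

Take $r$ and~$L_n$ from Lemma~\ref{exh}. Cut every block of a
$2L_n$-marker into a left part of length~$L_n$ and a right part. At step
$2n-1$ we define~$w$ at the points with $r=n$ lying in the left parts, and
at step~$2n$ at those lying in the right parts. The points treated at one
step within one part form a \emph{piece}. An interval of length less
than~$L_n$ meets at most one piece at each of these two steps.

Let $p_t(I)$ be the probability that $w|_I\in F_I$ when the letters chosen
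in the first~$t$ steps are fixed and the others are independent and
uniform. At step $t\in\{2n-1,2n\}$, we choose the letters on each
piece~$Q$ so that
\begin{equation}\label{step}
p_t(I)\le p_{t-1}(I)\,|I|^3\,e^{\eps|I\cap Q|/4}
\quad\text{if }I\cap Q\ne\varnothing\text{ and }n_0\le|I|<L_n .
\end{equation}
To see that this is possible, choose them at random. The expectation of
$p_t(I)$ is $p_{t-1}(I)$. By Markov's inequality, \eqref{step} fails
for~$I$ with probability at most $x_Ie^{-\eps|I\cap Q|/4}$, where
$x_I=|I|^{-3}$. This event depends only on the letters in $I\cap Q$.
By~\eqref{n0}, the sum of~$x_J$ over the intervals of length at
least~$n_0$ through a given point is at most~$\eps/8$. Since
$1-x_J\ge e^{-2x_J}$, the product of the numbers $1-x_J$ over such
intervals meeting $I\cap Q$ is at least $e^{-\eps|I\cap Q|/4}$. So the
local lemma applies. On each piece we take the lexicographically first
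word satisfying~\eqref{step}. This is a Borel choice, and every point is
treated at exactly one step.

Now fix~$I$ with $m=|I|\ge n_0$. Let $n$ be the largest index with
$L_n\le m$, or $n=0$ if there is none. The first $2n$ steps fix at most
$\delta m$ letters of~$I$. Hence, by~\eqref{small},
$$
p_{2n}(I)\le K^{\delta m}me^{-\eps m}\le me^{-3\eps m/4}.
$$
At most $2C\log^2m$ later steps affect~$I$. Inequality~\eqref{step} holds
at each of them, and the corresponding sets $I\cap Q$ are disjoint.
Therefore, for large~$t$,
$$
p_t(I)\le me^{-3\eps m/4}\cdot m^{6C\log^2m}e^{\eps m/4}<1 .
$$
For large~$t$ all letters of~$I$ are fixed, so $p_t(I)$ is $0$ or~$1$.
Thus $w|_I\notin F_I$.
\end{proof}

A function on~$\M(Z)$ will be called \emph{linear} if it has the form
$\nu\mapsto\int g\,d\nu$ with $g$ continuous.

\begin{lemma}\label{add}
Let $Z$ be a subshift, $a$ a strictly positive linear function on~$\M(Z)$,
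and $\eps>0$. There exist a finite set~$\Lambda$ and a subshift
$Z'\subset Z\times\Lambda^\Z$ such that the projection $Z'\to Z$ has the
lifting property and, for every $\nu'\in\M(Z')$ with projection~$\nu$,
$$
a(\nu)-\eps\le h(\nu')-h(\nu)\le a(\nu).
$$
\end{lemma}

\begin{proof}
Take $\eta>0$ with $4\eta<\min(\eps,\min a)$, and a locally constant
function~$g$ with $a(\nu)-2\eta\le\int g\,d\nu\le a(\nu)-\eta$ for
all~$\nu$. All sufficiently long Birkhoff sums of~$g$ are positive, since
otherwise a limit of empirical measures would satisfy $\int g\,d\nu\le0$.
Choose~$N$ so that this holds for all lengths at least~$N$ and
$(\log2)/N\le\eta$.

The projection $Z\times\Omega_N\to Z$ has the lifting property by
Proposition~\ref{known}(1). The entropy of a measure on $Z\times\Omega_N$
exceeds that of its projection by a number in $[0,\eta]$. Put
$b(z,\omega)=1$ if $\omega_0=0$. If $\omega_0=1$ and the next~$1$
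in~$\omega$ is in position~$\tau$, put
$$
b(z,\omega)=\Big\lfloor\exp\sum_{i=0}^{\tau-1}g(S^iz)\Big\rfloor .
$$
We have $y/2\le\lfloor y\rfloor\le y$ for $y\ge1$. Hence, for every
invariant measure on $Z\times\Omega_N$ with projection~$\nu$, the integral
of $\log b$ lies between $\int g\,d\nu-\eta$ and $\int g\,d\nu$. Apply
Lemma~\ref{noise} to $Z\times\Omega_N$, $b$, and~$\eta$. The total
increase in entropy lies between $a(\nu)-4\eta$ and~$a(\nu)$.
\end{proof}

\subsection{Constructing an extension with a given entropy}

We recall a standard fact of convexity. Let $\gamma$ be a bounded lower
semicontinuous affine function on~$\M(Z)$, and let $a_1,\dots,a_n<\gamma$
be linear. The convex hull of their graphs is compact and is disjoint from
the closed convex epigraph of~$\gamma$. By the Hahn--Banach theorem, there
is a linear function~$a$ with
\begin{equation}\label{sandwich}
\max(a_1,\dots,a_n)<a<\gamma .
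\end{equation}
Separating single points from the epigraph shows that $\gamma$ is the
supremum of the linear functions strictly below it. By separability
and~\eqref{sandwich}, it is the pointwise limit of a sequence of such
functions.

\begin{theorem}\label{const}
Let $\Sigma$ be a subshift and $\htop(\Sigma)<c\le\infty$. There exist a
compact metrizable zero-dimensional space~$\Lambda$ and a closed invariant
set $\widehat\Sigma\subset\Sigma\times\Lambda^\Z$ such that the projection
$\widehat\Sigma\to\Sigma$ has the lifting property and every invariant
measure on~$\widehat\Sigma$ has entropy~$c$.
\end{theorem}

\begin{proof}
Put $Z_0=\Sigma$. We obtain $Z_{i+1}\subset Z_i\times\Lambda_i^\Z$ from
Lemma~\ref{add}, with $\eps=2^{-i}$ and a function~$a_i$ specified below.
Let $\widehat\Sigma$ be the inverse limit, and $\Lambda=\prod\Lambda_i$.
Successive lifts of a morphism define a lift to~$\widehat\Sigma$. The
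entropy of a measure on~$\widehat\Sigma$ is the limit of the entropies of
its projections to the~$Z_i$. If $c=\infty$, it suffices to take
$a_i\equiv2$.

Let $c<\infty$, and put $\gamma_i(\nu)=c-h(\nu)$ on~$\M(Z_i)$. This
function is affine and, since $Z_i$ is a subshift, lower semicontinuous.
By means of the projections, we regard functions on~$\M(Z_l)$ as functions
on $\M(Z_i)$ for $i\ge l$ and on~$\M(\widehat\Sigma)$. Lemma~\ref{add}
gives
\begin{equation}\label{gap}
\gamma_i-a_i\le\gamma_{i+1}\le\gamma_i-a_i+2^{-i}.
\end{equation}
As soon as $Z_l$ is constructed, fix linear functions $u_{l,k}<\gamma_l$
on~$\M(Z_l)$ that converge pointwise to~$\gamma_l$ as $k\to\infty$.

Suppose that $Z_i$ is constructed and $\gamma_i>0$, as is the case for
$i=0$. By the left inequality in~\eqref{gap}, the linear functions
$$
0\qquad\text{and}\qquad u_{l,i}-\sum_{m=l}^{i-1}a_m,\quad 0\le l\le i,
$$
are strictly less than~$\gamma_i$. Using~\eqref{sandwich}, choose a linear
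function $a_i<\gamma_i$ strictly greater than all of them. Then
$\gamma_{i+1}>0$, and for $l\le i$ the right inequality in~\eqref{gap}
gives
$$
\gamma_{i+1}\le\gamma_l-\sum_{m=l}^{i}a_m+2^{1-l}
\le\gamma_l-u_{l,i}+2^{1-l}.
$$
Letting $i\to\infty$ and then $l\to\infty$, we see that $\gamma_i\to0$ at
every point of~$\M(\widehat\Sigma)$.
\end{proof}

\section{A Borel version of the Jewett--Krieger construction}

In this section, $(X,T)$ and~$D$ are as in Theorem~\ref{main}, and
$h=\sup D\in(0,\infty]$. We fix an $N$-marker $M_N\subset X$ for
every~$N$.

\subsection{One recoding}

A \emph{dictionary of length~$N$} is a set~$W$ of words over a finite
alphabet whose lengths are $N$ and~$N+1$, with both lengths occurring. The
bi-infinite concatenations of its words form a subshift~$\Sigma(W)$, and
$\htop(\Sigma(W))\le(\log|W|)/N$.

Put $\rho=N^2+N+1$. Every word~$v$ of~$\Sigma(W)$ of length at
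least~$2\rho$ agrees, outside its first and last~$\rho$ letters, with a
concatenation~$\bar v$ of words of~$W$ having the same length as~$v$.
Indeed, cut~$v$ at boundaries of dictionary words lying at distance
between $N^2$ and~$\rho$ from its ends. The two end pieces can be replaced
by concatenations, because every integer $\ge N^2$ is a sum of terms equal
to $N$ or~$N+1$.

Suppose that we are given a dictionary~$W$ over an alphabet~$A$ with
$\htop(\Sigma(W))<h$, a morphism $f\colon X\to\Sigma(W)$, and a Borel
map~$P$ from~$X$ to a finite set~$B$. Put $Q(x)=(f(x)_0,P(x))$, and let
$\circ$ be a new symbol.

\begin{definition}
An \emph{$N$-recoding} of $(W,f,P)$ is a pair $(i,\Phi)$. Here $0\le i<N$,
and $\Phi$ assigns to each word over $A\times B$ of length $N$ or~$N+1$ a
word over $A\times(B\sqcup\{\circ\})$ of the same length whose first row
is a concatenation of words of~$W$.

The range~$W'$ of~$\Phi$ is a dictionary. Applying~$\Phi$ to the $Q$-names
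of the blocks of the marker $T^iM_N$ gives a morphism
$f'\colon X\to\Sigma(W')$. The \emph{error set} of the recoding is
$\Delta=\{x:f'(x)_0\ne Q(x)\}$.

The recoding is \emph{$j$-admissible} if $\log|W'|<hN$ and, for any two
invariant measures on~$\Sigma(W')$, the distributions of the words of
length~$j$ in the first row are at $\ell^1$-distance at most~$2^{-j}$.
\end{definition}

For each~$N$ there are only finitely many $N$-recodings, and admissibility
does not refer to any measure on~$X$.

\begin{lemma}\label{recode}
Let $j\ge1$ and $\mu\in E(X)$. For every sufficiently large~$N$ there is a
$j$-admissible $N$-recoding with $\mu(\Delta)<2^{-j}$.
\end{lemma}

\begin{proof}
Put $\alpha=2^{-j-2}$, and let $\rho$ be the constant associated with~$W$
above. The entropy~$h_1$ of the process $(Q\circ T^n)$ under~$\mu$ is
finite and at most~$h$. Since $\htop(\Sigma(W))<h$, there is $\delta>0$
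with
\begin{equation}\label{budget}
(1-\alpha)(h_1+\delta)+\alpha\,\htop(\Sigma(W))<h .
\end{equation}
Put $m=\lfloor(1-\alpha)N\rfloor$. Call a word $(v,b)$ of length $N$
or~$N+1$ \emph{good} if
\begin{itemize}
\item $v$ occurs in~$\Sigma(W)$;
\item the prefix of $(v,b)$ of length~$m$ has probability at least
$e^{-m(h_1+\delta)}$ as a $Q$-name;
\item the empirical distribution of the words of length~$j$ in $v_{[0,N)}$
is within~$\alpha$, in~$\ell^1$, of their distribution under~$f_*\mu$.
\end{itemize}
Let $G_N$ be the set of points whose $Q$-names of lengths $N$ and~$N+1$
are good. By the Shannon--McMillan theorem and the ergodic theorem,
$\mu(G_N)\to1$. In particular, for large~$N$ there are good words of both
lengths. For a good word, put
$$
\Phi(v,b)=(\bar v,\;b_0\dots b_{m-1}\circ\dots\circ).
$$
Send every other word to the image of a fixed good word of the same
length.

Let $p(n)$ be the number of words of length~$n$ in~$\Sigma(W)$. The image
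of a good word is determined by its prefix of length~$m$ and the rest of
its first row. So $|W'|\le2e^{m(h_1+\delta)}p(N+1-m)$, and
\eqref{budget} gives $\log|W'|<hN$ for large~$N$. In the first row of any
concatenation of words of~$W'$, the frequencies of the words of length~$j$
are within $\alpha+O((\rho+j)/N)$ of their distribution under~$f_*\mu$.
The same is therefore true for every invariant measure on~$\Sigma(W')$.
Thus, for large~$N$, the recoding is $j$-admissible for any choice of~$i$.

The sets $T^iM_N$, $0\le i<N$, are disjoint, so we can choose~$i$ with
$\mu(T^iM_N\setminus G_N)\le\mu(X\setminus G_N)/N$. The blocks beginning
outside~$G_N$ then cover a set of measure at most $2\mu(X\setminus G_N)$.
In each of the other blocks, at most $2\rho+N+1-m$ letters are changed.
Since $\mu(M_N)\le1/N$, we get $\mu(\Delta)\le\alpha+o(1)$.
\end{proof}

\subsection{Constructing a compact model}

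\begin{theorem}\label{model}
Assume that $E(X)\ne\varnothing$. There exist an invariant Borel set
$X_0\subset X$ with compressible complement, an aperiodic compact
system~$Y_0$, and an embedding $\varphi\colon X_0\to Y_0$ such that every
ergodic measure on~$Y_0$ either equals $\varphi_*\mu$ for some
$\mu\in E(X)$ or has entropy in~$D$.
\end{theorem}

\begin{proof}
Choose Borel maps $P_j\colon X\to B_j$ to finite sets, $j\ge1$, whose
partitions successively refine one another and separate points. Let $\A$
be a countable $T$-invariant algebra of Borel sets containing the elements
of these partitions and all the markers~$M_N$. The sets
$$
\{\mu\in E(X):\mu(G)<2^{-j}\},\qquad G\in\A,\quad j\ge1,
$$
form a countable family of Borel sets. Hence $E(X)$ has a
zero-dimensional Polish topology, generating its Borel structure, in which
they are all clopen~\cite[Sec.~13.A]{Kec}. Fix a complete metric for this
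topology.

\smallskip
\emph{The tree.} We construct a countable rooted tree. Each node~$s$ will
carry
\begin{itemize}
\item a nonempty clopen set $E_s\subset E(X)$;
\item a dictionary~$W_s$ of some length~$N_s$ such that
$\Sigma_s=\Sigma(W_s)$ satisfies $\htop(\Sigma_s)<h$;
\item a morphism $f_s\colon X\to\Sigma_s$ such that the level sets of
$x\mapsto f_s(x)_0$ belong to~$\A$.
\end{itemize}
Since $h=\sup D$, we can then choose $c_s\in D$ with
$c_s>\htop(\Sigma_s)$. Let
$\widehat\Sigma_s\subset\Sigma_s\times\Lambda_s^\Z$ be the extension of
constant entropy~$c_s$ given by Theorem~\ref{const}. At the root, we take
$E_s=E(X)$ and a dictionary over a one-letter alphabet.

Let $s$ have depth $j-1$. Partition~$E_s$ into at most countably many
clopen sets $U_1,U_2,\dots$ of diameter at most~$2^{-j}$. For each~$p$,
enumerate all $j$-admissible $N$-recodings of $(W_s,f_s,P_j)$ with
$N\ge p$. Assign to each $\mu\in U_p$ the first of them with
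$\mu(\Delta)<2^{-j}$, which exists by Lemma~\ref{recode}. All error sets
belong to~$\A$, so this assignment partitions~$U_p$ into clopen sets. The
nonempty sets obtained in this way, for all~$p$, are the sets~$E_t$ of the
children~$t$ of~$s$.

Let $t$ be a child, with its $N$-recoding, dictionary~$W'$, and error
set~$\Delta_t$. The first row~$u$ of any word of~$W'$ occurs
in~$\Sigma_s$. Since $\widehat\Sigma_s\to\Sigma_s$ is onto, we can fix a
word~$\hat u$ over~$\Lambda_s$ such that $(u,\hat u)$ occurs
in~$\widehat\Sigma_s$. Put $N_t=N$ and
$$
W_t=\{(u,\hat u,b):(u,b)\in W'\}.
$$
Define $f_t$ in the same way as~$f'$, writing $(u,\hat u,b)$ in place of
$(u,b)$ on each block. Only finitely many letters of~$\Lambda_s$ are used,
and $|W_t|=|W'|$. Thus $\htop(\Sigma_t)<h$, and $t$ carries the required
data.

The tree has the following two properties.
\begin{enumerate}
\item[(a)] For each node~$s$ and each~$N$, only finitely many children~$t$
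of~$s$ have $N_t\le N$. This follows from the requirement $N_t\ge p$.
\item[(b)] For each infinite branch~$\beta$, the set
$\bigcap_{s\in\beta}E_s$ consists of a single measure~$\mu_\beta$, and
$\beta\mapsto\mu_\beta$ is a bijection onto~$E(X)$. This follows from
completeness, since the sets of the children partition that of the parent.
\end{enumerate}

\emph{The space.} Let $*$ be a new isolated symbol, the \emph{blank}.
Consider the compact system of arrays, with columns indexed by~$\Z$, that
have the following rows. Each node~$s$ has a row~$w_s$ over
$\Lambda_s\sqcup\{*\}$. Each node~$s$ of depth $j\ge1$ also has a
row~$d_s$ over $B_j\sqcup\{\circ,*\}$. Define sets of rows by
$R_{\rm root}=\varnothing$ and $R_t=R_s\cup\{w_s,d_t\}$ for a child~$t$
of~$s$. We regard $\Sigma_s$ as a set of arrays with rows~$R_s$, and
$\widehat\Sigma_s$ as a set of arrays with rows $R_s\cup\{w_s\}$.
Restriction to~$R_s$ maps $\Sigma_t$ into~$\Sigma_s$.

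For an infinite branch $\beta=(s_0,s_1,\dots)$, let $Y_\beta$ be the set
of arrays whose restriction to~$R_{s_j}$ lies in~$\Sigma_{s_j}$ for
every~$j$ and whose remaining rows are blank. It is a nonempty compact
invariant set. By admissibility, any two invariant measures on~$Y_\beta$
are $2^{-j}$-close on the words of length~$j$ in the rows~$R_{s_{j-1}}$,
for every~$j$. Hence $Y_\beta$ is uniquely ergodic. Let $Y_0$ be the
closure of $\bigcup_\beta Y_\beta$.

\smallskip
\emph{The embedding.} For $x\in X$, let $(s_j)$ be the branch
corresponding to~$\mu_x$. It is an invariant Borel function of~$x$. Let
$X_0$ be the set of~$x$ such that each point of the orbit of~$x$ lies in
only finitely many of the sets~$\Delta_{s_j}$. This set is Borel and
invariant. By the Borel--Cantelli lemma, $\mu(X_0)=1$ for all
$\mu\in E(X)$, so its complement is compressible.

Complete the array $f_{s_j}(x)$ by blank rows. If $x\notin\Delta_{s_j}$,
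its column~$0$ agrees with that of $f_{s_{j-1}}(x)$ in the
rows~$R_{s_{j-1}}$ and has the letter $P_j(x)$ in the row~$d_{s_j}$.
Hence, for $x\in X_0$, every entry of $f_{s_j}(x)$ is eventually constant
in~$j$. The limit $\varphi(x)$ lies in~$Y_\beta$, where $\beta=(s_j)$, and
$\varphi$ is a morphism. The nonblank rows of $\varphi(x)$
determine~$\beta$, and the entry in row~$d_{s_j}$ and column~$0$ equals
$P_j(x)$ for all large~$j$. So $\varphi$ is injective. By~(b), for every
branch~$\beta$ the unique invariant measure on~$Y_\beta$ is
$\varphi_*\mu_\beta$.

\smallskip
\emph{The other measures.} In an array from~$Y_0$, each row~$d_s$ is
either entirely blank or has no blanks. In the latter case we call~$s$
\emph{active}; the root is always considered active. For a given node,
this is an invariant clopen condition on~$Y_0$. It follows that the active
nodes of any $y\in Y_0$ form a finite or infinite path from the root. For
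an ergodic measure~$\nu$ on~$Y_0$, this path is almost surely constant.

If the path of~$y$ is an infinite branch~$\beta$, then $y$ is a limit of
arrays whose branches agree with~$\beta$ to increasing depth. Since the
sets~$\Sigma_s$ are closed, $y\in Y_\beta$. In this case
$\nu=\varphi_*\mu_\beta$.

Suppose that the path of~$y$ ends at a node~$s$. Write $y=\lim y_k$ with
$y_k\in Y_{\beta_k}$. For large~$k$, the branch~$\beta_k$ passes
through~$s$ and a child~$t_k$ of~$s$. A node that is not active in~$y$
lies on only finitely many~$\beta_k$. Therefore all rows of~$y$ outside
$R_s\cup\{w_s\}$ are blank, and $N_{t_k}\to\infty$ by~(a). In the rows
$R_s\cup\{w_s\}$, the array~$y_k$ is a concatenation of words
of~$\widehat\Sigma_s$ of length at least~$N_{t_k}$.

Let $O_n$ be the open set of arrays whose columns $0,\dots,n-1$,
restricted to these rows, do not form a word of~$\widehat\Sigma_s$.
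Suppose that $S^iy$ and $S^{i'}y$ lie in~$O_n$. The same then holds
for~$y_k$ with large~$k$, so each of the windows $[i,i+n)$ and $[i',i'+n)$
straddles a junction of the concatenation. As $N_{t_k}\to\infty$, it must
be the same junction, and $|i-i'|<n$. Thus the orbit of~$y$ visits~$O_n$
only finitely many times. By the recurrence theorem, $\nu(O_n)=0$ for
all~$n$. Hence restriction to $R_s\cup\{w_s\}$ is an isomorphism of~$\nu$
with an invariant measure on~$\widehat\Sigma_s$, and $h(\nu)=c_s\in D$.

Finally, every ergodic measure on~$Y_0$ is either isomorphic to an
aperiodic measure or has positive entropy. So $Y_0$ has no periodic
points.
\end{proof}

\section{The uniadic graph}\label{secUA}

The graph~$\UA$ of~\cite{VZ18,VZ19} starts from one vertex of level~$0$.
Each ordered pair $(u,v)$ of vertices of level~$n$ gives a vertex of
level $n+1$ with two incoming edges, from~$u$ and from~$v$, in this order.
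Each single vertex~$u$ of level~$n$ gives a further vertex of level $n+1$
with one incoming edge, from~$u$. A subgraph is \emph{induced} if it
contains all edges entering its vertices. Its path space is then a closed
subset of~$\T(\UA)$ invariant under the adic shift. A \emph{telescoping}
keeps a subsequence of the levels and takes the paths between them as
edges. It changes neither the path space nor the adic shift.

\begin{proposition}[\cite{VZ18}; {\cite[Proposition~3]{VZ19}}]\label{vz}
If every vertex of positive level in an ordered graded graph has at least
two incoming edges, then the graph is isomorphic to a telescoping of an
induced subgraph of~$\UA$.
\end{proposition}

We combine this with the usual Kakutani--Rokhlin construction,
see~\cite{HPS,Med}.

\begin{proposition}\label{adic}
Every nonempty aperiodic compact system $(Y,S)$ is topologically conjugate
to the extended adic shift of a regular induced subgraph of~$\UA$.
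\end{proposition}

\begin{proof}
Put $C_0=Y$, and let $C_{n+1}\subset C_n$ be a clopen $2$-marker for the
homeomorphism induced on~$C_n$. At rank~$0$ we take the single tower~$Y$
of height~$1$. For $n\ge1$, split~$C_n$ into finitely many clopen sets on
which the return time is constant. Do this so finely that each floor of
the resulting towers has diameter less than~$1/n$ and lies in one floor of
rank $n-1$.

Take the towers of rank~$n$ as the vertices of level~$n$. The edges
entering a tower are its successive passages through towers of the
previous rank; there are two or three of them. Paths of length~$n$
correspond to floors of rank~$n$, and this identifies the path space
homeomorphically with~$Y$. The map~$S$ agrees with the adic shift on the
nonmaximal paths. The minimal paths form the set $\bigcap C_n$, which
meets each orbit at most once, since return times to~$C_n$ are at
least~$2^n$. So the graph is regular, and Proposition~\ref{vz} applies.
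\end{proof}

\section{Proof of Theorem~\ref{main}}

Take $X_0$, $Y_0$, and~$\varphi$ from Theorem~\ref{model}. If $X$ is
compressible, take $X_0$ and~$Y_0$ to be empty. Choose $c\in D$ and~$N$
with $(\log2)/N<c$. Let $Y_1$ and~$Y_2$ be two copies of the extension
of~$\Omega_N$ of constant entropy~$c$ given by Theorem~\ref{const}. They
are aperiodic because $c>0$.

The system $X\setminus X_0$ is compressible, so it embeds into~$\Omega_N$
by Proposition~\ref{known}(3). A lift of this embedding to~$Y_1$ is again
injective. This extends~$\varphi$ to an embedding of the whole of~$X$ into
$Y_0\sqcup Y_1$. Every ergodic measure on the aperiodic compact system
$$
Y=Y_0\sqcup Y_1\sqcup Y_2
$$
either comes from~$X$ or has entropy in~$D$. By Proposition~\ref{adic}, we
may identify~$Y$ with~$\T(\Gamma)$ for a regular induced subgraph~$\Gamma$
of~$\UA$.

We finish by moving the image off the inessential paths. These form the
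union~$O$ of the orbits that meet the set~$C$ of minimal paths. Since $C$
meets each orbit at most once, $O$ and $\varphi^{-1}(O)$ carry no
invariant measure. In particular, the Borel set $Y_2\setminus O$ carries a
nonatomic measure and is uncountable. By the perfect set theorem and
Mycielski's theorem~\cite[13.6, 19.1]{Kec}, it contains a Cantor set whose
points lie in distinct orbits. Take a Borel injection of
$\varphi^{-1}(C)$ into this Cantor set and extend it equivariantly to
$\varphi^{-1}(O)$. Redefine~$\varphi$ on $\varphi^{-1}(O)$ to be this map.
The measures $\varphi_*\mu$ do not change, and the new embedding takes its
values in the essential paths.\qed

\section{Corollaries; sharpness of the theorem}

\subsection{Universal spaces for a set of entropies}

Recall that every aperiodic Borel system embeds into the aperiodic
part~$F$ of $(\{0,1\}^\N)^\Z$, and that entropy is a Borel function of the
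measure. In both proofs below we take $D=H\setminus\{0\}$.

\begin{proof}[Proof of Corollary~\ref{cor1}]
Put $F_H=\{x\in F:h(\mu_x)\in H\}$. Let $Y_1$ be a system of constant
entropy $c\in D$ as in the previous section, so that every compressible
system embeds into~$Y_1$. Apply Theorem~\ref{main} to $F_H\sqcup Y_1$, and
call the resulting graph~$\Gamma_H$. All its ergodic central measures have
entropy in~$H$, which proves necessity. Conversely, let $X\subset F$ be an
invariant Borel set whose ergodic measures have entropy in~$H$. Then
$X\setminus F_H$ is compressible. Hence $X$ embeds into $F_H\sqcup Y_1$,
and so into~$\T(\Gamma_H)$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor2}]
Clearly, (2) implies~(1). If (1) holds, then $H$ is a Borel image of the
nonempty standard Borel space of ergodic measures, so it is nonempty and
analytic. The case $H=\{0\}$ is excluded by Serafin's theorem~\cite{Ser}:
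no homeomorphism of a compact metric space with zero topological entropy
carries all aperiodic ergodic automorphisms of zero entropy.

Assume~(3), and write $H$ as the projection of a Borel set
$G\subset[0,\infty]\times\N^\N$. Consider the Borel system
$$
X=\{(x,u)\in F\times\N^\N:(h(\mu_x),u)\in G\},
$$
where the shift acts on the first coordinate. Up to isomorphism, its
ergodic measures are exactly the aperiodic ergodic automorphisms with
entropy in~$H$. The same is true of the aperiodic compact system given by
Theorem~\ref{main}. By Downarowicz's theorem~\cite{D06}, for every
aperiodic compact zero-dimensional system there is a minimal one with an
affinely homeomorphic simplex of invariant measures, the corresponding
measures being isomorphic. This minimal system is infinite, so its space
is a Cantor set.
\end{proof}

\subsection{The restrictions are necessary}

\begin{proposition}\label{sharp}
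\textup{(1)} For every $h\in(0,\infty]$ there is an aperiodic Borel system
$(X,T)$ with $h(T)=h$ and the following property. If $X$ embeds into a
compact system~$Y$ and $0\le h'<h$, then $Y$ has an ergodic measure of
entropy greater than~$h'$ that is not isomorphic to any measure on~$X$.

\textup{(2)} There is a compressible system that embeds neither into a
compact system of zero topological entropy nor into a minimal compact
system.
\end{proposition}

Part~(1) shows that the condition $\sup D\ge h(T)$ cannot be weakened.
Part~(2) shows that $D=\{0\}$ cannot be allowed even when $h(T)=0$, and
that the model cannot be required to be minimal.

\begin{proof}
(1) Let $(B,\sigma)$ be a Borel system whose only invariant measure is
Bernoulli of entropy~$h$. Let $X$ consist of the triples $(b,t,\alpha)$
with $b\in B$, $t,\alpha\in\mathbb R/\Z$, and $\alpha$ irrational, and put
$T(b,t,\alpha)=(\sigma b,t+\alpha,\alpha)$. Bernoulli shifts are disjoint
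from rotations, so the ergodic measures of~$T$ are the products of the
Bernoulli measure with irrational rotations. They have entropy~$h$, and no
root of unity other than~$1$ is an eigenvalue.

Fix $h''\in(h',h)$. For each finite clopen partition~$P$ of~$Y$, choose
$\eps_P\in(0,1)$ with $\eps_P\log|P|<h''-h'$. Let $g$ run over a countable
dense subset of the unit ball of $C(Y,\mathbb C)$, and let $m_{g,\nu}$ be
the spectral measure of~$g$ with respect to $\nu\in\M(Y)$. The functions
$\nu\mapsto h(\nu,P)$ and $(\nu,\alpha)\mapsto m_{g,\nu}\{\alpha\}$ are
upper semicontinuous. Hence the sets
$$
K_{P,g}=\{\alpha:\ h(\nu,P)\ge h''\text{ and }
m_{g,\nu}\{\alpha\}\ge1-\eps_P\text{ for some }\nu\in\M(Y)\}
$$
are closed. They cover the irrationals: take for~$\nu$ the image of the
measure corresponding to~$\alpha$, and approximate an eigenfunction of
modulus one by~$g$ in $L^2(\nu)$. By Baire's theorem, some $K_{P,g}$
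contains an arc, and hence a rational $\alpha\ne0$.

Take the corresponding measure~$\nu$. Its ergodic components with
eigenvalue $e^{2\pi i\alpha}$ have total weight at least $1-\eps_P$. They
therefore contribute at least $h''-\eps_P\log|P|>h'$ to $h(\nu,P)$. One of
them has entropy greater than~$h'$, and it is the required measure.

(2) Let $X\subset\{0,1\}^\Z$ be the set of sequences in which the
frequency of ones in $[0,n)$ has no limit, and let $T$ be the shift. This
set is comeager, and it is compressible by the ergodic theorem. Let
$\varphi$ embed~$X$ into a compact system $(Y,S)$. For some clopen
$C\subset Y$, the set $\varphi^{-1}(C)$ is neither meager nor comeager,
since otherwise $\varphi$ would be constant on a comeager set. So there
are two cylinders, on the same interval of coordinates of some length~$L$,
such that $\varphi^{-1}(C)$ is comeager in the first and meager in the
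second. Concatenating the two defining words and taking generic points, we
realize every finite pattern of visits of an $S^L$-orbit to~$C$ and its
complement. Hence $\htop(Y)\ge(\log2)/L$.

By compactness, the proper subset~$C$ also contains a whole $S^L$-orbit,
so $S^L$ is not minimal. If $S$ were minimal, $Y$ would split into $d\ge2$
closed $S^L$-invariant sets permuted cyclically by~$S$. Each of their
preimages is meager or comeager, by the topological zero-one law for~$T^L$.
They are all of the same kind, because $T$ permutes them. This is
impossible, since they partition a comeager set.
\end{proof}

\end{document}
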